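\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bH}{\overline{\mathrm{H}}{}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bT}{\overline{\mathrm{T}}{}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\map}{\mathbf{hom}}

\title[Bocksteins, additive functors and the nilpotent filtration]{Bocksteins, additive functors\\ and the nilpotent filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
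N.~Kuhn's \emph{unbounded strong realization conjecture} predicts that the
cohomology of a space is locally finite as soon as each layer of its nilpotent
filtration lies in a finite stage of the Krull filtration. G.~Gaudens proved a
sharpened form of it, at the prime $2$, for spaces whose Bockstein vanishes in
high degrees. We give a short proof of his theorem, valid at every prime $p$ and
without finiteness hypotheses. It uses neither loop spaces nor spectral
sequences. We consider the cohomology modulo $p^2$ of the space of maps from
$\B V$ as a functor of $V$, and use the fact that an additive functor on
$\Fp$--vector spaces is killed by $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. The cohomology $\HH^*X$ of a space, with coefficients in
$\Fp$, is an unstable module over the Steenrod algebra $\A$. In \cite{Ku},
N.~Kuhn formulated a series of conjectures of increasing strength about the
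unstable modules which arise in this way.

The \emph{realization conjecture} says that $\HH^*X$ is finite if it is finitely
generated over $\A$. Kuhn obtained it under a hypothesis on Bocksteins, by means
of secondary operations, and L.~Schwartz \cite{Sc2} removed this hypothesis at the
prime $2$.

To state the next one, let $\bT$ be the reduced Lannes functor, and let $\U_d$ be
the category of unstable modules $M$ with $\bT^{d+1}M=0$. These categories form
the \emph{Krull filtration}. The objects of $\U_0$ are the \emph{locally finite}
modules, those in which every element generates a finite submodule. The
\emph{strong realization conjecture} says that $\HH^*X$ cannot lie in some $\U_d$
without lying in $\U_0$. It was proved by Schwartz \cite{Sc3} and by Dehon and
Gaudens \cite{DG} for $p=2$, and by Gaudens and Schwartz \cite{GS} for all $p$.

The \emph{unbounded strong realization conjecture} involves the nilpotent
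filtration $M=M_0\supset M_1\supset\cdots$ of an unstable module, whose layers are
written $M_s/M_{s+1}=\Sigma^s\R_sM$ (see Section~\ref{sec:nil}). It says that
$\HH^*X$ is locally finite if each $\R_s\HH^*X$ lies in some $\U_{d(s)}$, no bound
being imposed on $d(s)$. Gaudens \cite{Ga} established it, for $p=2$, when the
Bockstein vanishes in high degrees. The purpose of this note is to give a simpler
proof of his result.

\subsection*{The main result}

We write $\beta$ for the Bockstein, so that $\beta=\Sq^1$ when $p=2$. The
cohomology of a profinite space is always its continuous cohomology.

\begin{theorem}\label{thm:main}
Let $X$ be a space or a profinite space. Suppose that $\beta$ vanishes on $\HH^nX$
for all large $n$, and that $\HH^*X$ is not locally finite. Then there is a least
integer $s\geq 0$ such that $\R_s\HH^*X$ is not locally finite, and for this $s$
the module $\R_s\HH^*X$ lies in none of the categories $\U_d$.
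\end{theorem}

For $p=2$, this is Theorems 1.2 and 1.4 of \cite{Ga}. Those are stated for reduced
cohomology, which only changes $\R_0$ by a summand $\Fp$ in degree zero. The
following immediate consequence is, for $p=2$, Theorem 1.3 of \cite{Ga}.

\begin{corollary}
Let $X$ be a space or a profinite space such that $\beta$ vanishes on $\HH^*X$ in
high degrees. If each $\R_s\HH^*X$ lies in some $\U_{d(s)}$, then $\HH^*X$ is
locally finite.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement which involves neither the
nilpotent filtration nor any hypothesis on Bocksteins.

\begin{theorem}\label{thm:exact}
Let $X$ be a space or a profinite space, let $d\geq 1$ and $n\geq 0$, and put
$N=\bT^d\HH^*X$. If $\bT N$ is zero in degree $n$, then the sequence
\[
N^{n-1}\xrightarrow{\ \beta\ }N^n\xrightarrow{\ \beta\ }N^{n+1}
\]
is exact.
\end{theorem}

Let us compare with earlier work. The proof in \cite{Ga} starts with Kuhn's
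reduction, which rests on Morel's profinite form \cite{Mo} of Lannes' theorem on
mapping spaces \cite{La}. It then constructs an infinite family of classes and
follows it through iterated loop spaces with the profinite Eilenberg--Moore
spectral sequence. It ends with a computation of cup squares, based on a
decomposition of $\Sq^{2^i}\Sq^{2^i}$. We keep the Lannes--Morel theorem, and
replace all the later steps by the coefficient sequence
$\Z/p\to\Z/p^2\to\Z/p$ and the elementary Lemma~\ref{lem:add}.

The obstruction theory of \cite{GS} gives a short proof of the strong realization
conjecture, but it needs control of all the layers. In its refined form, due to
Nguyen The Cuong, Gaudens, Powell and Schwartz \cite{CGPS}, one assumes that
$d(s)-s$ is bounded above. Closer to Theorem~\ref{thm:main} are the comparisons
between the first two nontrivial layers in \cite{CGPS} and in Powell's paper
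\cite{Po}. These hold under finiteness hypotheses, and use the Eilenberg--Moore or
the Arone--Goodwillie spectral sequence together with nonvanishing results for
$\mathrm{Ext}$ groups; see Remark~\ref{rem:next}. As for odd primes, it is pointed
out in the introduction of the arXiv version of \cite{GS} that the
Eilenberg--Moore method also works there when the Bockstein is trivial.

Several ideas used below are borrowed. Passing from $\HH^*X$ to $\bT^d\HH^*X$ is
Kuhn's idea \cite{Ku}. The translation of $\bT$ into a difference operator on
functors comes from the theory of Henn, Lannes and Schwartz \cite{HLS}, and
Lemma~\ref{lem:add} is a basic property of the cross effects of Eilenberg and
Mac~Lane \cite{EM}. What seems to be new is the use of these ideas with
coefficients in $\Z/p^2$.

\section{Recollections on unstable modules and mapping spaces}

\subsection{The functor $\T$ and the layers of the nilpotent filtration}
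\label{sec:nil}

Let $\V$ be the category of finite dimensional $\Fp$--vector spaces, and let
$E=\Fp$. For $V$ in $\V$, Lannes' functor $\T_V$ is the left adjoint of
$-\otimes\HH^*\B V$ on the category $\U$ of unstable modules. It is covariant in
$V$. The functor $\bT$ is the left adjoint of $-\otimes\bH^*\B E$. By adjunction,
\begin{equation}\label{eq:T}
\T_0=\mathrm{Id},\qquad \T_E\cong\mathrm{Id}\oplus\bT,\qquad
\T_{V\oplus W}\cong\T_V\T_W .
\end{equation}

An unstable module is \emph{$s$--nilpotent} if it lies in the smallest localizing
subcategory of $\U$ containing all $s$--fold suspensions. Such a module is zero in
degrees less than $s$. The largest $s$--nilpotent submodule of $M$ is denoted by
$M_s$. One has $M_s/M_{s+1}=\Sigma^s\R_sM$, where $\R_sM$ is \emph{reduced}, which
means that it contains no nonzero suspension \cite[Proposition 2.2]{Ku}.

We use the following standard facts \cite{La,Sc1,Ku}. They are collected, for all
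primes, in \cite[Sections 3 and 5]{Ku2}.
\begin{enumerate}
\item[(T1)] The functor $\bT$ is exact and commutes with suspension.
\item[(T2)] One has $\bT M=0$ if and only if $M$ is locally finite.
\item[(T3)] The functor $\bT$ preserves $s$--nilpotent modules and reduced modules.
\end{enumerate}
Note also that a reduced, locally finite module is concentrated in degree zero.
Indeed, if $x\neq0$ had positive degree, the top degree part of the finite module
$\A x$ would be a nonzero suspension.

\begin{lemma}\label{lem:bottom}
Let $M$ be an unstable module and $s\geq0$. Suppose that $\R_tM$ is locally finite
for all $t<s$. Then for every $k\geq1$, the module $\bT^kM$ is zero in degrees
less than $s$, and
\[
(\bT^kM)^s\cong(\bT^k\R_sM)^0 .
\]
\end{lemma}

\begin{proof}
By (T1) and (T2), the functor $\bT$ kills $M/M_s$, so $\bT^kM=\bT^kM_s$. We
therefore have an exact sequence
\begin{equation}\label{eq:layer}
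0\longrightarrow\bT^kM_{s+1}\longrightarrow\bT^kM\longrightarrow
\Sigma^s\bT^k\R_sM\longrightarrow0 .
\end{equation}
By (T3), the left hand term is zero in degrees at most $s$.
\end{proof}

\subsection{Profinite spaces and the Lannes--Morel theorem}\label{sec:prof}

A \emph{profinite space} is a simplicial profinite set. Its cohomology with
coefficients in a finite abelian group is computed from locally constant cochains;
equivalently, it is the filtered colimit of the cohomologies of its simplicial
finite quotients. In particular, the sequence $0\to\Z/p\to\Z/p^2\to\Z/p\to0$ gives
a natural long exact sequence, with connecting homomorphism $\beta$.

Morel \cite{Mo} constructs a model structure on profinite spaces whose weak
equivalences are the maps inducing an isomorphism on $\HH^*$. A space has the same
cohomology, as an unstable module, as the profinite completion of its singular
complex \cite[Section 2.3]{DG}. Since Theorems~\ref{thm:main} and~\ref{thm:exact}
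concern only the unstable module $\HH^*X$, \emph{we may and do assume from now on
that $X$ is a fibrant profinite space.}

Take for $\B V$ the nerve of the group $V$. The simplicial mapping space
$\map(\B V,X)$ is then a profinite space \cite[Section 2.5]{DG}, and it is a
contravariant functor of $V$. The only deep topological input of this note is the
following theorem; see also \cite[Section 5]{DG}.

\begin{theorem}[Lannes \cite{La}, Morel \cite{Mo}]\label{thm:LM}
For every fibrant profinite space $X$ and every $V$ in $\V$, the morphism of
unstable modules
\[
\T_V\HH^*X\longrightarrow\HH^*\map(\B V,X)
\]
obtained by adjunction from the evaluation map is an isomorphism.
\end{theorem}

By construction, this isomorphism is natural in $V$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Notation and outline}

For a functor $G$ from $\V$ to abelian groups, or to $\U$, define a functor
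$\Delta G$ by
\[
\Delta G(V)=\operatorname{coker}\bigl(G(V)\longrightarrow G(V\oplus E)\bigr).
\]
The projection $V\oplus E\to V$ makes $\Delta G(V)$ a natural direct summand of
$G(V\oplus E)$, so $\Delta$ is exact. By \eqref{eq:T}, it takes the functor
$V\mapsto\T_VM$ to the functor $V\mapsto\T_V\bT M$. Hence
\begin{equation}\label{eq:DT}
\Delta^k(V\mapsto\T_VM)(0)\cong\bT^kM
\end{equation}
as unstable modules, for all $k\geq0$.

The proof runs as follows. The hypothesis of Theorem~\ref{thm:exact} makes a
certain difference of the functor $V\mapsto\HH^n(\map(\B V,X);\Z/p^2)$ additive,
so that it is killed by $p$. In a $\Z/p^2$--cohomology group killed by $p$, a class
can only reduce modulo $p$ to the image of a Bockstein. This gives
Theorem~\ref{thm:exact}, and Theorem~\ref{thm:main} is the case $n=s$.

\subsection{Additive functors are killed by $p$}

\begin{lemma}\label{lem:add}
Let $G$ be a functor from $\V$ to abelian groups. If $\Delta^2G(0)=0$, then
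$\Delta G(0)$ is killed by $p$.
\end{lemma}

\begin{proof}
For $a\in\Fp$, let $[a]$ be the endomorphism of $G(E)$ induced by multiplication
by $a$ on $E$. Then $\Delta G(0)$ is the cokernel of $[0]$, and we write $\equiv$
for equality in this cokernel. Let $i_1,i_2,\delta\colon E\to E\oplus E$ be the two
inclusions and the diagonal. The hypothesis means that $G(E\oplus E)$ is the sum
of the images of $G(i_1)$ and $G(i_2)$. Given $g\in G(E)$, we can thus write
\[
G(\delta)g=G(i_1)g_1+G(i_2)g_2 .
\]
Applying the map induced by $(x,y)\mapsto ax+by$, we get
\[
[a+b]g=[a]g_1+[b]g_2\qquad\text{for all }a,b\in\Fp .
\]
The cases $b=0$ and $a=0$ give $[a]g\equiv[a]g_1$ and $[b]g\equiv[b]g_2$. So
$a\mapsto[a]g$ is a group homomorphism $\Fp\to\Delta G(0)$. It sends $1$ to the
class of $g$, whence $pg\equiv0$.
\end{proof}

\subsection{Cohomology modulo $p^2$}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
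Define covariant functors on $\V$ by
\[
F^j(V)=\HH^j(\map(\B V,X);\Z/p),\qquad G(V)=\HH^n(\map(\B V,X);\Z/p^2).
\]
The coefficient sequence gives an exact sequence of functors
\begin{equation}\label{eq:les}
F^{n-1}\xrightarrow{\ \beta\ }F^n\xrightarrow{\ \iota\ }G
\xrightarrow{\ \rho\ }F^n\xrightarrow{\ \beta\ }F^{n+1},
\end{equation}
in which $\iota\rho$ is multiplication by $p$. By Theorem~\ref{thm:LM} and
\eqref{eq:DT}, we have $\Delta^kF^*(0)\cong\bT^k\HH^*X$, compatibly with $\beta$.

First apply $\Delta^{d+1}$ to \eqref{eq:les} and evaluate at $0$. The terms on
either side of $\Delta^{d+1}G(0)$ are both $(\bT N)^n$, which is zero. So
$\Delta^{d+1}G(0)=0$. Lemma~\ref{lem:add}, for the functor $\Delta^{d-1}G$, then
shows that $\Delta^dG(0)$ is killed by $p$.

Next apply $\Delta^d$ to \eqref{eq:les} and evaluate at $0$. This gives an exact
sequence
\[
N^{n-1}\xrightarrow{\ \beta\ }N^n\xrightarrow{\ \iota\ }\Delta^dG(0)
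\xrightarrow{\ \rho\ }N^n\xrightarrow{\ \beta\ }N^{n+1}
\]
in which $\iota\rho=p=0$. Therefore
\[
\ker(\beta\colon N^n\to N^{n+1})=\operatorname{im}\rho\subset\ker\iota
=\operatorname{im}(\beta\colon N^{n-1}\to N^n).
\]
The opposite inclusion holds because $\beta^2=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=\HH^*X$. If every $\R_tM$ were locally finite, Lemma~\ref{lem:bottom} would
give $\bT M=0$, and $M$ would be locally finite. So the integer $s$ exists.

Suppose that $\R_sM$ lies in $\U_d$, and take $d$ as small as possible. Then
$d\geq1$, since $\R_sM$ is not locally finite. The module $L=\bT^d\R_sM$ is nonzero
by the choice of $d$, reduced by (T3), and locally finite because $\bT L=0$. It is
thus concentrated in degree zero, and $L^0\neq0$. With $N=\bT^dM$,
Lemma~\ref{lem:bottom} gives
\[
N^s\cong L^0\neq0,\qquad(\bT N)^s\cong(\bT L)^0=0 .
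\]
By Theorem~\ref{thm:exact}, the sequence $N^{s-1}\to N^s\to N^{s+1}$ of Bocksteins
is exact. But $\beta$ vanishes on $M$ in high degrees, so it vanishes on $N$ by
Proposition~\ref{prop:bock} below. Hence $N^s=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:next}
The hypothesis on Bocksteins entered only in the last step. Drop it, and keep the
notation $s$, $d$, $L$, $N$. Since $N^{s-1}=0$, the map
$\beta\colon N^s\to N^{s+1}$ is injective. Since $L^1=0$, the sequence
\eqref{eq:layer} gives
$N^{s+1}\cong(\bT^dM_{s+1})^{s+1}\cong(\bT^d\R_{s+1}M)^0$. So, for any $X$, if the
first layer $\R_s\HH^*X$ which is not locally finite lies in $\U_d$ but not in
$\U_{d-1}$, then $\R_{s+1}\HH^*X$ does not lie in $\U_{d-1}$ either. Statements of
this kind are proved under finiteness hypotheses in \cite{CGPS,Po}, with a
stronger conclusion when $s=1$ and $p=2$.
\end{remark}

\appendix
\section{The functor $\bT$ preserves the vanishing of the Bockstein}

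The following algebraic fact is known; see \cite[Proposition 1.3]{Ku} and the
appendix of \cite{Ga}, where it is attributed to M.~Winstead and proved, following
J.~Lannes, with the doubling functor. For completeness we give a direct proof,
which is the same at all primes.

\begin{proposition}\label{prop:bock}
Let $M$ be an unstable module on which $\beta$ vanishes in high degrees. Then
$\beta$ vanishes on $\bT^dM$ in all degrees, for every $d\geq1$.
\end{proposition}

\begin{proof}
By induction it suffices to treat $d=1$. The quotient $M/M^{\geq r}$ is locally
finite, so $\bT M=\bT(M^{\geq r})$ for every $r$. We may therefore assume that
$\beta M=0$.

Let $t$ generate $\HH^1\B E$ and put $u=\beta t$. The classes $e_{2j}=u^j$ and
$e_{2j+1}=tu^j$ of positive degree form a basis $(e_i)_{i\geq1}$ of $\bH^*\B E$.
For a homogeneous $x\in M$, write the unit $\eta\colon M\to\bT M\otimes\bH^*\B E$
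of the adjunction as
\[
\eta(x)=\sum_{i\geq1}x_i\otimes e_i ,\qquad\text{where }x_i=0\text{ for }i>|x| .
\]

\emph{The elements $x_i$ span $\bT M$.} Let $S$ be their span, as $x$ and $i$ vary.
For $\theta\in\A$, the Cartan formula shows that $(\theta x)_i-\theta(x_i)$ lies in
$\sum_{j<i}\A x_j$. By induction on $i$, we get $\A x_i\subset S$, so $S$ is a
submodule. The projection $\bT M\to\bT M/S$ is adjoint to the zero map, and hence
$S=\bT M$.

\emph{The elements $x_i$ are killed by $\beta$.} The Milnor operations \cite{Mi}
are given by $Q_0=\beta$ and $Q_{k+1}=[\mathrm{P}^{p^k},Q_k]$, where
$\mathrm{P}^j$ is read as $\Sq^{2j}$ if $p=2$. They lie in the two-sided ideal
generated by $\beta$, so they vanish on $M$. They are primitive and satisfy
$Q_kt=u^{p^k}$ and $Q_ku=0$. Thus $Q_ke_i$ is $e_{i+2p^k-1}$ for $i$ odd and $0$
for $i$ even, and
\[
0=\eta(Q_kx)=\sum_{i\leq|x|}Q_kx_i\otimes e_i
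+\sum_{i\text{ odd}}\pm\,x_i\otimes e_{i+2p^k-1}.
\]
When $2p^k>|x|$, no basis vector occurs in both sums, so $x_i=0$ for all odd $i$.
Taking $k=0$ now gives $\beta x_i=0$ for all $i$.
\end{proof}

\end{document}
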